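\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Entropy-Optimal Locally Private\\ Distribution Estimation over Convex Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An aggregator wants to learn a distribution in total variation from locally $\epsilon$-differentially private reports, and knows that the distribution lies in a convex class. We determine when the metric entropy of the class decides the cost. Let $M(\delta)$ be its local entropy. If $M$ grows with an exponent $\gamma<1$ as $\delta$ decreases, then for $\epsilon\le1$ the number of data providers needed for accuracy $\delta$ is
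\[
\asymp M(\delta)^2/(\epsilon^2\delta^2).
\]
There are no logarithmic factors, no dependence on the domain size and no assumptions on the densities. A non-interactive random subset mechanism attains this bound, and a mutual information argument shows that full interaction cannot improve it. The threshold is sharp. Entropy still determines the exponent of the minimax rate at $\gamma=1$. For $1<\gamma<2$ it does not, and we find the best and the worst possible exponent. At $\gamma=2$ the rate can be logarithmic.
\end{abstract}

\section{Introduction}

Local differential privacy lets an untrusted aggregator learn about a population while each data provider randomizes their own record. Its basic statistical task is to estimate the distribution of the records. When nothing is known about that distribution except its domain size $d$, the task is well understood. For $\epsilon\le1$, accuracy $\delta$ in $l_1$ costs order $d^2/(\epsilon^2\delta^2)$ providers \cite{djw}. The $k$-subset mechanism of Wang et al.\ \cite{wang} and Ye and Barg \cite{yb} is optimal, and Wang et al.\ show that it also maximizes mutual information under a uniform input.

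Wang et al.\ name prior knowledge as an open direction for their information bound. For estimation the issue is unavoidable: on a large or continuous domain, learning is possible only because the distribution has structure. Without privacy there is a general theory of such structure, due to Le Cam, Birg\'e, Yatracos, and Yang and Barron \cite{lecam,birge,yatracos,yangbarron}. It bounds the sample size by the metric entropy of the class divided by $\delta^2$. Under local privacy, sharp rates have been found one family at a time, using a basis suited to each family. The generic method, private selection from a cover, needs a number of providers that is exponential in the entropy.

We develop the entropy theory for convex classes. Its main step shows that a convex class of small $l_1$ entropy can be made to look Euclidean, at all relevant scales at once, by reweighting the domain. The weights tell us which random subsets the providers should report. They also give a prior on which no protocol gains much information.

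\textbf{Our contributions.}\quad For every convex class whose local entropy $M$ has growth exponent $\gamma<1$, we show that the sample complexity has order $M(\delta)^2/(\epsilon^2\delta^2)$, with or without interaction (Theorem~\ref{thm:main}). Equivalently, the minimax error solves
\[
n\epsilon^2\delta^2\asymp M(\delta)^2,
\]
which is the locally private form of Le Cam's equation. The unrestricted rate is the case $M\asymp d$.

We also find the limits of any theory based on entropy (Theorem~\ref{thm:phase}). For convex classes with entropy of order $\delta^{-\gamma}$ and $1\le\gamma<2$, the minimax error lies between $(n\epsilon^2)^{-1/(2+2\gamma)}$ and $(n\epsilon^2)^{-(2-\gamma)/4+o(1)}$, and both exponents occur. So every convex class with $\gamma<2$ is privately learnable at a polynomial rate. This fails at $\gamma=2$.

\section{Mutual Information}\label{sec:mi}

There are $n$ providers. Their values $x_1,\dots,x_n$ are independent draws from a distribution $\theta$ on a domain $\X$ of size $d$. The aggregator knows a compact convex set $\Theta$ of distributions that contains $\theta$. No bound will depend on $d$, and Theorem~\ref{thm:phase} covers arbitrary measurable domains.

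In a \emph{non-interactive} protocol, each provider sends one private view $z_i\sim Q(\cdot|x_i)$. In a \emph{fully interactive} protocol, providers use public and private coins and may speak repeatedly, for finitely many rounds, in an order that depends on earlier messages. Let $Z$ be the transcript, including the public coins and those of the aggregator. The protocol is $\epsilon$-private if changing one $x_i$ changes the probability of any event about $Z$ by a factor of at most $e^\epsilon$.

A message depends on the data only through its sender's value. So the transcript of an $\epsilon$-private protocol has, with respect to a measure that does not depend on the data, a density
\begin{equation}\label{eq:product}
\prod_{i=1}^n f_i(z,x_i),\qquad e^{-\epsilon}\le \frac{f_i(z,x)}{f_i(z,x')}\le e^{\epsilon}.
\end{equation}
The minimax risk is $R_n=\inf\sup_{\theta\in\Theta}\E\|\hat\theta-\theta\|_1$. The infimum is over all fully interactive $\epsilon$-private protocols and all distribution-valued estimators $\hat\theta(Z)$.

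The \emph{entropy} $H(r)$ is the logarithm of the least number of $l_1$ balls of radius $r$, centered in $\Theta$, that cover $\Theta$. The \emph{local entropy} $M(r)$ is the logarithm of the largest size of a subset of $\Theta$ that lies in one such ball and has pairwise distances greater than $r/2$. The definitions give
\begin{equation}\label{eq:HM}
H(r/2)-H(r)\le M(r)\le H(r/4).
\end{equation}
Shrinking a set towards the center of its ball shows that $M$ is nonincreasing, because $\Theta$ is convex. Our only further assumption, for given $\delta>0$, $m\ge1$ and $0<\gamma<2$, is
\begin{equation}\label{eq:growth}
M(\delta/t)\le m\,t^{\gamma}\qquad\text{for all }t\ge1.
\end{equation}

Throughout, $|\cdot|$ is the Euclidean norm and $g$ is a standard Gaussian vector. A \emph{weight} is a strictly positive probability vector $\mu$ on $\X$. We put $D_\mu=\diag(\mu_x^{-1/2})$ and $|v|_\mu=|D_\mu v|$, so that $\|v\|_1\le|v|_\mu$. Positive constants $c,C$ may change from line to line. They depend only on fixed parameters such as $\gamma$, and not on $d,m,\delta,n$ or $\epsilon$. They depend on $\Theta$ only in the asymptotic statements of Theorem~\ref{thm:phase}.

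\subsection{Information Bound and Risk Bound}

The first theorem limits what any protocol can learn when the prior is a Lipschitz image of a Gaussian.

\begin{theorem}\label{thm:info}
Let $\mu$ be a weight, and let $\theta(\cdot)$ map $\R^d$ to distributions on $\X$, with $|\theta(y)-\theta(y')|_\mu\le\tau|y-y'|$. If the data are drawn from $\theta(g)$, then every fully interactive $\epsilon$-private protocol satisfies
\[
I(g;Z)\le 2n\tau^2\sinh^2(\epsilon/2).
\]
\end{theorem}

A class with local entropy about $m$ carries such a prior with $\tau\asymp\delta/\sqrt m$, and estimation under that prior requires order $m$ nats. This gives the following bound.

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:growth} and $M(\delta)\ge\omega m$ for some $\omega>0$. There is $c=c(\gamma,\omega)>0$ such that, for every $\epsilon>0$,
\[
n\le \frac{c\,m^2}{\delta^2\sinh^2(\epsilon/2)}\qquad\Longrightarrow\qquad R_n\ge c\,\delta .
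\]
\end{theorem}

\subsection{Proof and Choice of Weights}

We use the following standard Gaussian facts; see \cite{blm,pisier}.
\begin{itemize}
\item[(G1)] (Poincar\'e) $\operatorname{Var}f(g)\le\E|\nabla f(g)|^2$ for Lipschitz $f$.
\item[(G2)] (Log-Sobolev) If $P$ has a positive Lipschitz density $f$ with respect to the law of $g$, its Kullback--Leibler divergence from that law is at most $\frac12\E_P|\nabla\log f|^2$.
\item[(G3)] (Sudakov) If a finite set $S$ has pairwise distances at least $r$, then $\E\max_{y\in S}\ip{g}{y}\ge c\,r\sqrt{\log|S|}$.
\item[(G4)] $\E\big|\E[g|W]\big|^2\le2I(g;W)$ for every random variable $W$.
\item[(G5)] The mean of a convex function of a centered Gaussian vector is nondecreasing in its covariance.
\end{itemize}

\textbf{Orthogonality of providers.}\quad We prove Theorem~\ref{thm:info}. For a fixed $\theta$ put
\[
s_i(x)=f_i(Z,x)\Big/\sum_{x'}\theta_{x'}f_i(Z,x')\;-\;1 .
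\]
By \eqref{eq:product}, $1+s_i(x)$ is the likelihood ratio of the transcript when provider $i$'s value is fixed to $x$. For $i\ne l$, the product $(1+s_i(x))(1+s_l(x'))$ is the likelihood ratio when two values are fixed. Both have mean one under $\theta$, and $1+s_i(x)\in[e^{-\epsilon},e^\epsilon]$. Hence
\begin{equation}\label{eq:scores}
\E s_i=0,\qquad \E s_is_l^{T}=0\ \ (i\neq l),\qquad \E s_i(x)^2\le(e^\epsilon-1)(1-e^{-\epsilon})=4\sinh^2(\epsilon/2).
\end{equation}
The columns of the Jacobian $\nabla\theta$ sum to zero, so the gradient in $g$ of the log-likelihood is $(\nabla\theta)^T\sum_is_i$. The Lipschitz condition gives $|(\nabla\theta)^Ts|^2\le\tau^2\sum_x\mu_xs(x)^2$. By \eqref{eq:scores}, the gradient has mean square at most $4n\tau^2\sinh^2(\epsilon/2)$. Apply (G2) to the posterior of $g$ and average over $Z$. \qed

\textbf{Effective dimension.}\quad A \emph{body} is a nonempty compact convex set $A=-A$ in a Euclidean space; its interior may be empty. Let $u=u(g)$ be the point of $A$ nearest to $g$, and define
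\[
L(A)=\E\max_{y\in A}\Big(\ip{g}{y}-\tfrac12|y|^2\Big),\qquad J(A)=\E[u\,g^T],\qquad k(A)=\tr J(A).
\]
For a very large ball in a subspace, $J$ is nearly the orthogonal projection onto the subspace and $k$ is nearly its dimension. For all $\sigma,\rho>0$, the definition of $L$ gives
\begin{equation}\label{eq:width}
\E\max\{\ip{g}{y}:y\in A,\ |y|\le\rho\}\le\sigma L(A/\sigma)+\rho^2/(2\sigma).
\end{equation}

\begin{lemma}\label{lem:body}
Let $A$ be a body, $J=J(A)$ and $k=k(A)$.
\begin{itemize}
\item[(a)] $J$ is symmetric, $0\preceq J\preceq\Id$, $\E|u|^2\le k$ and $k/2\le L(A)\le k$. The matrix $J$ is continuous in $A$ for the Hausdorff metric.
\item[(b)] $L$ is monotone under inclusion and additive over Cartesian products. Also $L(BA)\le L(A)$ for every linear map $B$ of norm at most one.
\item[(c)] For each $\beta\in(0,1)$ there are $\lambda>1$ and $\eta>0$, depending only on $\beta$, such that $\tr J^2\le\eta k$ implies $L(\lambda A)\ge(2\lambda)^\beta L(A)$.
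\item[(d)] If $J\preceq\Id/2$ and $\zeta\in(0,1)$, then $L(tA)\le C_\zeta t^{1-\zeta}k$ for $0<t\le3$, and $|y|\le C_\zeta(1+k)^{1/(1-\zeta)}$ for all $y\in A$.
\end{itemize}
\end{lemma}

\textbf{Change of weight.}\quad The body of interest is the set of short differences
\[
K_\delta=\{\theta-\theta':\ \theta,\theta'\in\Theta,\ \|\theta-\theta'\|_1\le\delta\}.
\]
The next lemma turns its $l_1$ entropy into a Euclidean bound and loses only a constant factor.

\begin{lemma}\label{lem:weight}
Assume \eqref{eq:growth}. Let $\gamma\le\gamma'<2$, $\beta'=2\gamma'/(2+\gamma')$ and $\kappa=\beta'(1-\gamma/\gamma')$. For every $\tau>0$ and $0<\alpha\le1$ there is a weight $\mu$ with
\[
L(D_\mu K_{\alpha\delta}/\tau)\le C\alpha^\kappa\, m\Big(\frac{\delta}{\tau\sqrt m}\Big)^{\beta'} .
\]
\end{lemma}

The proof chooses $\mu$ so that it dominates the normalized diagonal of $J$, and then considers two cases. If $\tr J^2$ is comparable to $k$, then the body has $l_1$ entropy at least of order $k$, and \eqref{eq:growth} bounds $k$. Otherwise Lemma~\ref{lem:body}(c) reduces the claim to a finer scale. Lemma~\ref{lem:body}, Lemma~\ref{lem:weight} and Theorem~\ref{thm:lower} are proved in Appendices~\ref{app:body}, \ref{app:weight} and \ref{app:lower}.

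\subsection{Limitations of Existing Mechanisms}

\textbf{Uniform subsets.}\quad The $k$-subset mechanism treats all symbols alike, so its cost grows with $d$ even on a tiny class. Let $\epsilon\le1$, and let $\theta^\pm_x=(1\pm\delta\chi_x)/d$ for a balanced sign vector $\chi$. Put $v=\theta^+-\theta^-$. For any $k$, the $\chi^2$ divergence between the two laws of a report is at most $(e^\epsilon-1)^2\,\E(\sum_{x\in S}v_x)^2\le C\epsilon^2\delta^2/d$, where $S$ is a uniform $k$-subset. Thus order $d/(\epsilon\delta)^2$ reports are needed to distinguish $\theta^+$ from $\theta^-$. Randomized response on $\chi_x$ needs only order $1/(\epsilon\delta)^2$.

\textbf{Truncated series.}\quad On $\{-1,1\}^{\mathbb N}$ with the uniform measure, consider the densities
\begin{equation}\label{eq:W}
\mathcal W_\gamma=\Big\{1+\sum_jb_jx_j:\ \sum_j\frac{|b_j|}{a_j}\le1\Big\},\qquad
a_j=\begin{cases}\frac12\,j^{1/2-1/\gamma},&0<\gamma<2,\\[2pt] \frac12(\log(j+2))^{-1/2},&\gamma=2.\end{cases}
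\end{equation}
This class has entropy of order $r^{-\gamma}$ (Appendix~\ref{app:phase}). Estimating the first $k$ coefficients without bias gives error of order $a_k+k/(\epsilon\sqrt n)$. For $\gamma=1/2$ this is at best $(n\epsilon^2)^{-3/10}$, whereas the minimax rate turns out to be $(n\epsilon^2)^{-1/3}$.

\section{Distribution Estimation}\label{sec:est}

Our mechanism is specified by a unit vector $\Phi(x)$ for each symbol and by a seminorm $\Gamma$. We write $\Phi v=\sum_xv_x\Phi(x)$. The next theorem, proved in Appendix~\ref{app:embed}, supplies both.

\begin{theorem}\label{thm:embed}
Assume \eqref{eq:growth}. Put $\psi=1$ if $\gamma<1$, and fix any $\psi>1/(2-\gamma)$ if $1\le\gamma<2$. There are unit vectors $\Phi(x)$, $x\in\X$, in a Euclidean space and a seminorm $\Gamma$ on that space such that
\[
\E\,\Gamma(g)\le Cm^{\psi}\qquad\text{and}\qquad \|v\|_1\le\Gamma(\Phi v)+\delta/2\quad\text{for all }v\in K_\delta .
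\]
\end{theorem}

\subsection{Randomizer}

Each provider applies a Gaussian version of the half-space randomizer of \cite{djw} to $\Phi(x)$.

\begin{algorithm}[H]
\caption{Half-Space Subset Randomizer}\label{alg:rand}
\begin{algorithmic}[1]
\REQUIRE a value $x\in\X$, the privacy level $\epsilon$, the map $\Phi$.
\STATE Draw a standard Gaussian vector $h$. If $\ip{h}{\Phi(x)}<0$, replace $h$ by $-h$.
\RETURN $z=h$ with probability $e^\epsilon/(1+e^\epsilon)$, and $z=-h$ otherwise.
\end{algorithmic}
\end{algorithm}

The view $z$ names the subset $S(z)=\{x:\ip{z}{\Phi(x)}>0\}$. Its density relative to the Gaussian is $2e^\epsilon/(1+e^\epsilon)$ when $x\in S(z)$, and $2/(1+e^\epsilon)$ otherwise. So the mechanism is $\epsilon$-private, and it has the same two-level form as the $k$-subset mechanism. The difference is that the memberships of different symbols are correlated through $\Phi$. If the Gaussian vector is drawn from public coins, the provider sends one bit.

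\subsection{Estimator}

\begin{algorithm}[H]
\caption{Minimum Seminorm Estimator}\label{alg:est}
\begin{algorithmic}[1]
\REQUIRE private views $z_1,\dots,z_n$.
\STATE $Y=\dfrac{\sqrt{\pi/2}}{n\tanh(\epsilon/2)}\sum_{i=1}^n z_i$.
\RETURN a minimizer $\hat\theta$ of $\Gamma(Y-\Phi\theta')$ over $\theta'\in\Theta$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
In the setting of Theorem~\ref{thm:embed}, for all $n\ge1$ and $\epsilon>0$,
\[
\sup_{\theta\in\Theta}\E\|\hat\theta-\theta\|_1\le\delta+\frac{Cm^{\psi}}{\sqrt n\,\tanh(\epsilon/2)} .
\]
\end{theorem}

\begin{proof}
We have $\E[z|x]=\sqrt{2/\pi}\tanh(\epsilon/2)\Phi(x)$, so $\E Y=\Phi\theta$. Multiplying $z_i$ by an independent uniform sign makes it exactly standard Gaussian. Symmetrization therefore gives
\[
\E\,\Gamma(Y-\Phi\theta)\le\frac{\sqrt{2\pi}\;\E\,\Gamma(g)}{\sqrt n\,\tanh(\epsilon/2)} .
\]
Let $v=\hat\theta-\theta$. The choice of $\hat\theta$ gives $\Gamma(\Phi v)\le2\Gamma(Y-\Phi\theta)$. If $\|v\|_1>\delta$, then $\delta v/\|v\|_1\in K_\delta$ by convexity, and Theorem~\ref{thm:embed} yields $\|v\|_1\le2\Gamma(\Phi v)$. In either case $\|v\|_1\le\delta+4\Gamma(Y-\Phi\theta)$.
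\end{proof}

\subsection{Entropy Exponent $\gamma$}

For $\gamma<1$ the upper and lower bounds meet.

\begin{theorem}\label{thm:main}
Let $0<\gamma<1$ and $\Lambda\ge1$. Suppose that $M(\delta_0)>0$ and that $M(r/t)\le\Lambda t^\gamma M(r)$ for all $r\le\delta_0$ and $t\ge1$. For $0<\epsilon\le1$ and $\delta\le c\delta_0$, the least $n$ with $R_n\le\delta$ satisfies
\[
c\,\frac{M(\delta)^2}{\epsilon^2\delta^2}\le n\le C\,\frac{M(\delta)^2}{\epsilon^2\delta^2}.
\]
The constants depend only on $\gamma$ and $\Lambda$. The upper bound is attained without interaction or public coins.
\end{theorem}

\begin{proof}
Note that $M(r)\ge\log2$ for $r\le\delta_0$. For the upper bound, use Theorem~\ref{thm:upper} at scale $\delta/2$ with $m=4\Lambda M(\delta)$. For the lower bound, let $c_0\le1$ be the constant of Theorem~\ref{thm:lower} for $\omega=1/(2\Lambda)$. Use that theorem at scale $\delta'=2\delta/c_0\le\delta_0$ with $m=2\Lambda M(\delta')$. The growth assumption gives $M(\delta')\ge cM(\delta)$.
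\end{proof}

The next theorem describes what happens as $\gamma$ crosses $1$ and reaches $2$. Its proof is in Appendix~\ref{app:phase}.

\begin{theorem}\label{thm:phase}
Let $\Theta$ be a convex set of probability measures on any measurable space, with $H(r)\asymp r^{-\gamma}$ as $r\to0$. Let $\epsilon\le1$ and $\bar n=n\epsilon^2\to\infty$.
\begin{itemize}
\item[(i)] If $0<\gamma<1$, then $R_n\asymp\bar n^{-1/(2+2\gamma)}$.
\item[(ii)] If $1\le\gamma<2$, then $c\,\bar n^{-1/(2+2\gamma)}\le R_n\le\bar n^{-(2-\gamma)/4+o(1)}$. Both exponents equal $1/4$ at $\gamma=1$. For $1<\gamma<2$ they differ, and each is attained by some such class.
\item[(iii)] For $\gamma=2$, one such class has $R_n\le C\bar n^{-1/6}$ and another has $R_n\ge c(\log\bar n)^{-1/2}$.
\end{itemize}
The upper bounds in (i) and (ii) are non-interactive and need only $H(r)=O(r^{-\gamma})$.
\end{theorem}

\section{Related Work}

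\textbf{Locally private distribution estimation.}\quad Two-level mechanisms were shown to be extremal in \cite{kov}. The unrestricted discrete problem is studied in \cite{djw,wang,yb,pan}. Rates for Sobolev and Besov classes appear in \cite{djw,bdks,sart}, and \cite{lch} obtains sharp critical rates for smooth classes against fully interactive protocols. Afzali, Ashtiani and Sabato \cite{aas} treat univariate classes that are close to piecewise polynomials. Their sample size is quadratic in the number of parameters, up to logarithms. Their learner is efficient and agnostic, which ours is not, but it depends on that particular structure. Theorem~\ref{thm:upper} uses only convexity and entropy.

\textbf{General characterizations.}\quad Without privacy, Shrotriya and Neykov \cite{sn} show that local entropy determines the $L_2$ rate for convex classes of bounded densities. With local privacy, Rohde and Steinberger \cite{rs} characterize the estimation of one linear functional over a convex class. Edmonds, Nikolov and Ullman \cite{enu} characterize non-interactive linear queries over all distributions. Selection from a cover applies to every class, but costs at least the size of the cover in the worst case \cite{gopi}. Chen and Rakhlin \cite{cr} give general bounds through a variational coefficient, and their upper and lower sample sizes differ by the logarithm of the size of the class. That factor is polynomial in $1/\delta$ for the classes in Theorem~\ref{thm:phase}.

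\textbf{Techniques.}\quad Theorem~\ref{thm:info} combines two known ideas: Fisher information bounds for interactive private protocols \cite{bco}, and the log-Sobolev route from Fisher information to mutual information \cite{aras}. The functional $L$ is closely related to Chatterjee's analysis of least squares \cite{chatterjee} and to the Wills functional, whose monotonicity under contractions is due to Mourtada \cite{mourtada}. Our weights are modeled on Lewis's change of density for subspaces \cite{lewis}, with $J$ in place of an orthogonal projection. The smoothing operator in Appendix~\ref{app:body} comes from Pisier's work on $K$-convexity \cite{pisier}. The counting step in Appendix~\ref{app:weight} follows Ruzsa's triangle inequality. The hypotheses used for $\mathcal W_\gamma$ are the usual hard instances for private selection \cite{djw,ullman}.

\section{Examples}

Table~\ref{tab} lists some consequences. A convex class of dimension $k-1$ has $M\le(k-1)\log5$ at every scale and $M\ge(k-1)\log2$ at small scales, by comparison of volumes. In particular, $O(k^2/(\epsilon\delta)^2)$ providers suffice for mixtures of any $k$ known distributions, however they overlap. The entropy of convex functions is taken from \cite{gs}. The last row uses the $L_2$ entropy bound of \cite{sx} for densities on the unit ball of $\R^q$ that have bounded variation norm with respect to $\mathrm{ReLU}^s$ units.

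\begin{table}[H]
\centering
\caption{Providers needed for small accuracy $\delta$ when $\epsilon\le1$, multiplied by $\epsilon^2$. The first two rows recover known rates.}\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
Class & Entropy & $\epsilon^2n$\\
\midrule
All distributions on $d$ symbols & $M\asymp d$ & $\asymp d^2\delta^{-2}$\\
H\"older densities on $[0,1]$, smoothness $s>1$ & $\gamma=1/s$ & $\asymp\delta^{-2-2/s}$\\
Mixtures of $k\ge2$ linearly independent distributions & $M\asymp k$ & $\asymp k^2\delta^{-2}$\\
Convex densities on $[0,1]$ bounded by $2$ & $\gamma=1/2$ & $\asymp\delta^{-3}$\\
Convex densities on $[0,1]^2$ bounded by $2$ & $\gamma=1$ & $\delta^{-4-o(1)}$\\
$\mathcal W_\gamma$ with $\gamma<1$ & $\gamma$ & $\asymp\delta^{-2-2\gamma}$\\
$\mathcal W_\gamma$ with $1\le\gamma<2$ & $\gamma$ & $\delta^{-4/(2-\gamma)-o(1)}$\\
Shallow $\mathrm{ReLU}^s$ densities, $2s+1>q$ & $\gamma=\frac{2q}{q+2s+1}$ & $O(\delta^{-2-2\gamma})$\\
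\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}

For convex classes with entropy exponent below one, the local entropy plays the role that the domain size plays in unrestricted estimation. The sample complexity is its square divided by $\epsilon^2\delta^2$. One round of suitably correlated random subsets is optimal up to a constant among all interactive protocols. For exponents between one and two, entropy guarantees a polynomial rate without determining it. At exponent two that guarantee ends.

\textbf{Limitations and future work.}\quad The map $\Phi$ comes from a fixed point theorem, and we give no efficient way to compute it. For $\epsilon>1$ and $\gamma<1$, our two bounds on the sample size differ by a factor of order $e^\epsilon$. At $\gamma=1$ we determine only the exponent. Convexity cannot simply be dropped: the $N+1$ hypotheses in Appendix~\ref{app:phase} have entropy at most $\log(N+1)$, yet need at least order $N$ providers.

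\newpage
\section*{Supplementary Materials}
\appendix

\section{Proof of Lemma~\ref{lem:body}}\label{app:body}

\textbf{Part (a).}\quad The function $\varphi_A(g)=\max_{y\in A}(\ip{g}{y}-|y|^2/2)$ is convex. Its gradient is the maximizer $u$, which is odd and $1$-Lipschitz. So the Jacobian $\Pi$ of $u$ exists almost everywhere, is symmetric, and satisfies $0\preceq\Pi\preceq\Id$. Gaussian integration by parts gives $J=\E\Pi$. The nearest point satisfies
\begin{equation}\label{eq:proj}
\ip{g-u}{y}\le\ip{g-u}{u}\qquad(y\in A).
\end{equation}
Taking $y=0$ gives $\E|u|^2\le\E\ip{g}{u}=k$. Hence $L(A)=k-\E|u|^2/2\in[k/2,k]$. For fixed $g$ the nearest point is continuous in $A$, and $|u|\le|g|$. So $J$ is continuous by dominated convergence.

\textbf{Part (b).}\quad Inclusion and products are immediate, and $L$ is unchanged by linear isometric embeddings. By the singular value decomposition and continuity, it suffices to show that $L(SA)$ is nondecreasing in each entry $s_j>0$ of a diagonal matrix $S$. Let $u$ and $\Pi$ refer to $SA$. The envelope theorem gives
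\[
s_j\,\partial L(SA)/\partial s_j=\E[g_ju_j]-\E u_j^2 .
\]
Since $\E u_j=0$, (G1) gives $\E u_j^2\le\E(\Pi^2)_{jj}\le\E\Pi_{jj}=\E[g_ju_j]$. So the derivative is nonnegative.

\textbf{A smoothing operator.}\quad Let $P_\rho f(g)=\E_{g'}f(\rho g+\sqrt{1-\rho^2}\,g')$, where $g'$ is an independent copy of $g$. This operator multiplies the Hermite component of degree $i$ by $\rho^i$. Fix an integer $p\ge2$ and distinct $\rho_1,\dots,\rho_p\in(0,1]$. The matrix $(\rho_l^i)_{1\le i,l\le p}$ is invertible, so there are reals $b_l$ with
\[
\sum_l|b_l|=1,\qquad \sum_lb_l\rho_l=c_p\in(0,1],\qquad \sum_lb_l\rho_l^i=0\quad(2\le i\le p).
\]
For $s\in(0,1]$ put $T=\sum_lb_lP_{s\rho_l}$. The function $u$ has mean zero and degree-one part $Jg$. Therefore
\begin{equation}\label{eq:T}
Tu=c_ps\,Jg+\xi,\qquad \E|\xi|^2\le s^{2p+2}k,
\end{equation}
where $\xi$ has only degrees above $p$. Also $Tu\in A$, because $A$ is convex and symmetric.

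\textbf{Part (c).}\quad Use $\lambda Tu$ as a candidate in the definition of $L(\lambda A)$. By \eqref{eq:T},
\[
L(\lambda A)\ge\lambda c_psk-\tfrac12\lambda^2\big(c_p^2s^2\tr J^2+s^{2p+2}k\big).
\]
Take $\lambda=c_ps^{-2p-1}$ and $\eta=s^{2p}/2$. If $\tr J^2\le\eta k$, the right side is at least $c_p^2s^{-2p}k/4$. Choose $p$ with $2p>(2p+1)\beta$. Then choose $s$ so small that $\lambda>1$ and $c_p^2s^{-2p}/4\ge(2\lambda)^\beta$. The claim follows from $k\ge L(A)$.

\textbf{Part (d).}\quad Let $h_A(z)=\max_{y\in A}\ip{z}{y}$, which is a seminorm. By \eqref{eq:proj}, $\E h_A(g-u)\le k$. Jensen's inequality then gives $\E h_A(T(g-u))\le k$. Since $T(g-u)=c_ps(\Id-J)g-\xi$, every $y\in A$ satisfies
\[
c_ps\ip{(\Id-J)g}{y}\le h_A(T(g-u))+|\xi|\,|y| .
\]
The covariance of $2(\Id-J)g$ is at least $\Id$. Using (G5) and maximizing over $|y|$, we get
\[
L(tA)\le\E\max_{y\in A}\Big(2t\ip{(\Id-J)g}{y}-\tfrac12t^2|y|^2\Big)\le\frac{2tk}{c_ps}+\frac{2s^{2p}k}{c_p^2}.
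\]
For $t\le1$, take $s=t^{1/(2p+1)}$ with $1/(2p+1)\le\zeta$. For $1\le t\le3$, the definition gives $L(tA)\le tL(A)\le3k$. This proves the first claim.

If $y\in A$ and $|y|\ge1$, then $A/|y|$ contains a symmetric segment of length two. The value of $L$ on that segment is a positive absolute constant. So $c\le C_\zeta|y|^{-(1-\zeta)}k$, which gives the second claim. \qed

\section{Proof of Lemma~\ref{lem:weight}}\label{app:weight}

\textbf{Step 1: covering the differences.}\quad Let $0<r<\delta$, and let $V\subset K_\delta$ have pairwise $l_1$ distances greater than $r$. We show that
\begin{equation}\label{eq:diff}
\log|V|\le Cm(\delta/r)^\gamma .
\end{equation}
Write each $v\in V$ as $\theta_v-\theta'_v$ with $\theta_v,\theta'_v\in\Theta$. Let $B\subset\Theta$ be a maximal set with pairwise distances greater than $3\delta$. Then $\log|B|\ge H(3\delta)$. Fix $b_0\in B$, and partition $\Theta$ into at most $e^{H(r/12)}$ cells of diameter at most $r/6$. Map $(v,b,b')\in V\times B\times B$ to the pair of cells that contain
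\[
(\theta_v+b+b')/3\qquad\text{and}\qquad(\theta'_v+b+b_0)/3 .
\]
If two triples have the same image, their values of $v+b'$ are within $r$ of each other. This forces the same $b'$, and then the same $v$. The second cell then forces the same $b$. So the map is injective, and $\log|V|\le2H(r/12)-2H(3\delta)$. By \eqref{eq:HM}, this is at most $2\sum M(3\delta2^{-i})$, summed over the $i\ge0$ with $3\delta2^{-i}>r/12$. Now \eqref{eq:growth} and the monotonicity of $M$ give \eqref{eq:diff}.

Condition \eqref{eq:growth} also holds with $(\alpha\delta,m\alpha^{-\gamma})$ in place of $(\delta,m)$. Put $K=K_{\alpha\delta}$. For $r<\alpha\delta$, it follows that $K$ splits into at most $\exp(Cm(\delta/r)^\gamma)$ Borel cells of $l_1$ diameter at most $2r$. For $r\ge\alpha\delta$, one cell suffices. So for every $r>0$ the number of cells is at most
\begin{equation}\label{eq:cells}
\exp\big((a/r)^{\gamma'}\big),\qquad\text{where } a^{\gamma'}=Cm\,\alpha^{\gamma'-\gamma}\delta^{\gamma'} .
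\end{equation}
Put $L^*(\tau)=\inf_\mu L(D_\mu K/\tau)$. Since $\beta'/\gamma'=1-\beta'/2$, it remains to prove $L^*(\tau)\le C(a/\tau)^{\beta'}$. We may assume $K\ne\{0\}$. Take $\lambda$ and $\eta$ from Lemma~\ref{lem:body}(c) for the exponent $\beta'$.

\textbf{Step 2: a weight that dominates the diagonal.}\quad Fix $\tau$ and any weight $\mu'$. For a weight $\mu$, write $J$, $k>0$ and $u$ for the quantities attached to $D_\mu K/\tau$. The map
\[
\mu\mapsto\tfrac12\mu'+\tfrac12(J_{xx}/k)_{x\in\X}
\]
is continuous and sends the compact convex set of weights $\mu\ge\mu'/2$ into itself. By Brouwer's theorem it has a fixed point $\mu$. There $J_{xx}\le2k\mu_x$ for all $x$.

If $\tr J^2\le\eta k$, then Lemma~\ref{lem:body}(c) and (b) give
\begin{equation}\label{eq:case1}
L(D_\mu K/\tau)\le(2\lambda)^{-\beta'}L(\lambda D_\mu K/\tau)\le(2\lambda)^{-\beta'}L(2\lambda D_{\mu'}K/\tau).
\end{equation}

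\textbf{Step 3: the case $\tr J^2>\eta k$.}\quad Partition $K$ as in \eqref{eq:cells}, with $r$ chosen below. Let $W$ be the cell that contains $\tau D_\mu^{-1}u$. Given $W$, draw $u'$ from the conditional law of $u$, independently of $g$. Then
\[
\sum_x\sqrt{\mu_x}\,|u_x-u'_x|\le2r/\tau,\qquad \E|u-u'|^2\le4k .
\]
Put $f=Jg$, so that $\E\ip{f}{u}=\tr J^2$. By (G4),
\[
\E\ip{f}{u'}=\E\ip{J\,\E[g|W]}{\E[u|W]}\le\sqrt{2k}\,(a/r)^{\gamma'/2}.
\]
The coordinate $f_x$ is a centered Gaussian of variance $(J^2)_{xx}\le2k\mu_x$. For $b>0$, let $f^\sharp$ keep the coordinates with $|f_x|>b\sqrt{2k\mu_x}$ and set the others to zero. Fourth moments give $\E|f^\sharp|^2\le3\tr J^2/b^2\le3k/b^2$. We bound $\ip{f-f^\sharp}{u-u'}$ coordinatewise and $\ip{f^\sharp}{u-u'}$ by Cauchy--Schwarz. This gives
\[
\eta k<\E\ip{f}{u}\le 2b\sqrt{2k}\,\frac r\tau+\frac{4k}b+\sqrt{2k}\,(a/r)^{\gamma'/2}.
\]
Take $b=12/\eta$ and $r=\eta\tau\sqrt k/(9b)$. The first two terms are then each at most $\eta k/3$. So $k\le C(a/(\tau\sqrt k))^{\gamma'}$, and hence $L(D_\mu K/\tau)\le k\le C(a/\tau)^{\beta'}$.

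\textbf{Step 4: iteration.}\quad Combine Step 3 with \eqref{eq:case1} and take the infimum over $\mu'$. With $\tau'=\tau/(2\lambda)$, we obtain
\[
\tau^{\beta'}L^*(\tau)\le\max\big\{Ca^{\beta'},\ (\tau')^{\beta'}L^*(\tau')\big\}.
\]
We always have $L^*\le d$, so the second term tends to zero under iteration. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Put $\tau_0=\delta/\sqrt m$ and $\beta=2\gamma/(2+\gamma)$. Let $S_0\subset\Theta$ have $e^{M(\delta)}$ points with pairwise $l_1$ distances in $(\delta/2,2\delta]$.

\textbf{Step 1: many points in one Euclidean ball.}\quad For $i\ge0$, let $\mu^{(i)}$ be the weight from Lemma~\ref{lem:weight} with $\alpha=1$, $\gamma'=\gamma$ and $\tau=2^{(i-1)/2}\tau_0$. Put $\nu=\sum_{i\ge0}2^{-i-1}\mu^{(i)}$ and $m_i=m2^{-i\beta/2}$. By Lemma~\ref{lem:body}(b),
\[
L(D_\nu K_\delta/\sigma)\le Cm_i\qquad\text{for all }\sigma\ge2^i\tau_0 .
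\]
Apply \eqref{eq:width} with $\rho=2^i\delta$ and $\sigma=2^i\delta/\sqrt{m_i}$, and then apply (G3). It follows that a subset of $\{v\in K_\delta:|v|_\nu\le2^i\delta\}$ that is $2^{i-2}\delta$-separated in $|\cdot|_\nu$ has at most $e^{Cm_i}$ points.

Suppose that $S\subset S_0$ lies within $\nu$-distance $2^i\delta$ of some $\theta_0\in S_0$. Then $(S-\theta_0)/2\subset K_\delta$, so a maximal $2^{i-1}\delta$-separated subset of $S$ has at most $e^{Cm_i}$ points. Hence at least a fraction $e^{-Cm_i}$ of $S$ lies within $\nu$-distance $2^{i-1}\delta$ of one point of $S_0$.

Start with $S=S_0$ and a sufficiently large $i$, and repeat this step. Stop at a constant $i_0$ for which $\sum_{i>i_0}Cm_i\le\omega m/2$. We obtain $S\subset S_0$ and $\theta_0\in S_0$ with
\[
\omega m/2\le\log|S|\le m,\qquad |\theta-\theta_0|_\nu\le2^{i_0}\delta\quad(\theta\in S).
\]

\textbf{Step 2: the prior.}\quad Let $\mu\ge\nu/2$ be a weight, to be chosen in Step 3, and put $\rho=2^{i_0+1}\delta$. The set $D_\mu(S-\theta_0)$ lies in the Euclidean ball of radius $\rho$. It is $\delta/2$-separated because $|\cdot|_\mu\ge\|\cdot\|_1$. By (G3),
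\[
\E\max_{\theta\in S}\ip{g}{D_\mu(\theta-\theta_0)}\ge8\Delta,\qquad \Delta=c_1\delta\sqrt m,
\]
where $c_1>0$ does not depend on $\mu$. Put $\tau=\rho^2/(8\Delta)\le C\tau_0$. Let $y=y(g)$ be the point of $D_\mu(\operatorname{conv}S-\theta_0)$ nearest to $\tau g$, and put $\theta(g)=\theta_0+D_\mu^{-1}y\in\Theta$. This map satisfies the hypothesis of Theorem~\ref{thm:info}. Since $y$ maximizes $\ip{g}{y}-|y|^2/(2\tau)$,
\begin{equation}\label{eq:signal}
\E\ip{g}{y}\ge8\Delta-\rho^2/(2\tau)=4\Delta .
\end{equation}

\textbf{Step 3: small $l_1$ errors have little correlation with $g$.}\quad Fix $\gamma'=1+\gamma/2$, so that $\kappa>0$. For $t\ge1$ and $\alpha\in(0,1]$, let $\nu'$ be the weight from Lemma~\ref{lem:weight} for $K_{\alpha\delta}$ at scale $t\tau_0/\sqrt2$. Put $\mu=(\nu+\nu')/2$. Lemma~\ref{lem:body}(b) and \eqref{eq:width} with $\sigma=t\tau_0$ give
\begin{equation}\label{eq:small}
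\E\max\{\ip{g}{D_\mu v}:v\in K_{\alpha\delta},\ |v|_\mu\le2\rho\}\le C\delta\sqrt m\,(t\alpha^\kappa+1/t)\le\Delta .
\end{equation}
For the last inequality, choose the constant $t$ large and then the constant $\alpha$ small.

\textbf{Step 4: conclusion.}\quad Run any $\epsilon$-private protocol on data from $\theta=\theta(g)$. Given $Z$, draw $\theta'$ from the posterior, independently of $g$. Put $y'=D_\mu(\theta'-\theta_0)$. By (G4) and Theorem~\ref{thm:info},
\[
\E\ip{g}{y'}=\E\ip{\E[g|Z]}{\E[y|Z]}\le\rho\sqrt{2I(g;Z)}\le2\rho\tau\sqrt n\sinh(\epsilon/2)\le\Delta,
\]
provided that the constant in the hypothesis on $n$ is small enough. With \eqref{eq:signal}, this gives $\E\ip{g}{y-y'}\ge3\Delta$.

Let $q=\Pr(\|\theta-\theta'\|_1>\alpha\delta)$. By \eqref{eq:small}, the complementary event contributes at most $\Delta$ to this expectation. In all cases, $|\ip{g}{y-y'}|$ is at most the maximum of $|S|^2$ centered Gaussians of variance at most $4\rho^2$. That maximum has mean square at most $C\delta^2m$. By Cauchy--Schwarz, $2\Delta\le C\delta\sqrt{mq}$, so $q\ge c$. Finally, every estimator satisfies
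\[
2\,\E\|\hat\theta-\theta\|_1\ge\E\|\theta-\theta'\|_1\ge q\alpha\delta,
\]
because $(\theta,Z)$ and $(\theta',Z)$ have the same law. \qed

\section{Proof of Theorem~\ref{thm:embed}}\label{app:embed}

Write $K=K_\delta$ and $\beta=2\gamma/(2+\gamma)$. Fix $0<\zeta<(1-\beta)/2$ and an integer $\ell\ge1$; both are chosen in Step 4. Constants may depend on $\zeta$ but not on $\ell$. For $0\le i\le\ell$ put $\tau_i=2^{-i}\delta/\sqrt m$, and let $w_i$ be proportional to $2^{-\zeta i}$ with $\sum_iw_i=1$. Then $c2^{-\zeta i}\le w_i\le1$.

Let $\mu^{(i)}$ be the weight from Lemma~\ref{lem:weight} with $\alpha=1$, $\gamma'=\gamma$ and $\tau=\tau_i\sqrt{w_i/2}$. Put $\bar\mu=\sum_iw_i\mu^{(i)}$. For every weight $\mu\ge\bar\mu/2$ and every matrix $B$ of norm at most one, Lemma~\ref{lem:body}(a) and (b) give
\begin{equation}\label{eq:ki}
k(BD_\mu K/\tau_i)+1\le k_i:=Cm\,2^{i(\beta+\zeta)} .
\end{equation}

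\textbf{Step 1: a joint fixed point.}\quad Consider tuples $(\mu,B_0,\dots,B_\ell)$, where $\mu\ge\bar\mu/2$ is a weight and each $B_i$ is symmetric with $0\preceq B_i\preceq\Id$. They form a compact convex set. Put $A_i=B_iD_\mu K/\tau_i$ and $J_i=J(A_i)$, and update
\[
\mu_x\leftarrow\frac{\bar\mu_x}2+\frac12\sum_iw_i\,\frac{(J_i)_{xx}+1/d}{\tr J_i+1},\qquad B_i\leftarrow(\Id-2J_i)_+ .
\]
Here $(\cdot)_+$ replaces negative eigenvalues by zero. This is a continuous self-map, so it has a fixed point. Fix one and write $D=D_\mu$.

Suppose that $J_i$ had an eigenvector $y$ with eigenvalue at least $1/2$. Then $B_iy=0$, so $A_i$ is orthogonal to $y$. This gives $y^TJ_i=0$, a contradiction. Together with \eqref{eq:ki}, we conclude that
\begin{equation}\label{eq:fixed}
J_i\preceq\Id/2,\qquad B_i=\Id-2J_i,\qquad (J_i)_{xx}\le2k_i\mu_x/w_i .
\end{equation}

\textbf{Step 2: the embedding.}\quad Let $e_x$ be the standard basis vector of the symbol $x$. Let $\Phi(x)$ consist of the blocks
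\[
\Phi_i(x)=\frac{w_i}{\sqrt{2k_i}}\,J_i^{1/2}De_x\qquad(0\le i\le\ell).
\]
By \eqref{eq:fixed}, $|\Phi_i(x)|^2\le w_i$. Append one more coordinate to make $\Phi(x)$ a unit vector. The seminorm will ignore that coordinate.

Put $P_{-1}=\Id$ and $P_i=B_0B_1\cdots B_i$, and put $U_i=2P_{i-1}J_i^{1/2}$. Then $P_i$ has norm at most $1$ and $U_i$ has norm at most $2$. With $G_i=P_{i-1}-P_i=U_iJ_i^{1/2}$, telescoping gives
\begin{equation}\label{eq:tele}
\|v\|_1\le|Dv|\le\sum_{i=0}^\ell|G_iDv|+|B_\ell Dv| .
\end{equation}

\textbf{Step 3: the seminorm.}\quad For $i\ge1$ consider the body $F_i=G_iDK$. We have
\[
G_iDv=P_{i-2}(B_{i-1}Dv)-P_{i-1}(B_iDv).
\]
So $F_i$ lies in the image of $(\tau_{i-1}A_{i-1})\times(\tau_iA_i)$ under a linear map of norm at most $\sqrt2$. Put $\sigma_i=2^{i(2-\beta)}\tau_i$. Lemma~\ref{lem:body}(b) and (d) give
\[
L(F_i/\sigma_i)\le Ck_i\,2^{-i(2-\beta)(1-\zeta)}\le Cm\,2^{i(2\beta-2+3\zeta)} .
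\]
Let $\rho_i=w_i\delta/4$, and define the seminorm
\[
\Gamma_i(y)=\rho_i^{-1}\max\{\ip{y}{f}:f\in F_i,\ |f|\le\rho_i\}.
\]
If $f\in F_i$ and $|f|\ge\rho_i$, then $\rho_if/|f|$ is admissible in this maximum. Hence $|f|\le\Gamma_i(f)+\rho_i$ for all $f\in F_i$. By \eqref{eq:width},
\[
\E\,\Gamma_i(g)\le\frac{\sigma_i}{\rho_i}L(F_i/\sigma_i)+\frac{\rho_i}{2\sigma_i}\le C\sqrt m\;2^{i(\beta-1+4\zeta)} .
\]
By (G5), $\E\,\Gamma_i(U_ig)\le2\,\E\,\Gamma_i(g)$. For $i=0$ take $\Gamma_0=|\cdot|$, so that $\E\,\Gamma_0(U_0g)\le2\sqrt{k_0}\le C\sqrt m$.

Now define
\[
\Gamma(y_0,\dots,y_\ell)=\sum_{i=0}^\ell\frac{\sqrt{2k_i}}{w_i}\,\Gamma_i(U_iy_i).
\]
Then $\Gamma(\Phi v)=\sum_i\Gamma_i(G_iDv)$. For $v\in K$, the bounds above and \eqref{eq:tele} give
\begin{equation}\label{eq:final}
\|v\|_1\le\Gamma(\Phi v)+\frac\delta4+|B_\ell Dv|,\qquad \E\,\Gamma(g)\le Cm\sum_{i=0}^\ell2^{i(3\beta/2-1+6\zeta)} .
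\end{equation}

\textbf{Step 4: the parameters.}\quad By Lemma~\ref{lem:body}(d), $|B_\ell Dv|\le C\tau_\ell k_\ell^{1/(1-\zeta)}$ for $v\in K$. This is at most $\delta/4$ once
\[
2^{\ell(1-\beta-2\zeta)}\ge Cm^{(1+\zeta)/2}.
\]
Take the least such $\ell\ge1$.

If $\gamma<1$, then $\beta<2/3$. For small $\zeta$ the sum in \eqref{eq:final} is bounded by a constant, so $\E\,\Gamma(g)\le Cm$.

If $1\le\gamma<2$, the sum is at most a constant times its last term. As $\zeta\to0$, the resulting exponent of $m$ tends to
\[
1+\frac{3\beta/2-1}{2(1-\beta)}=\frac1{2-\gamma}.
\]
So it is below $\psi$ for small $\zeta$. \qed

\section{Proof of Theorem~\ref{thm:phase}}\label{app:phase}

\textbf{Reduction to a finite domain.}\quad The class $\Theta$ is totally bounded, so it is dominated by one probability measure. Given $\zeta>0$, choose a finite partition such that averaging over its cells moves every density in $\Theta$ by at most $\zeta$ in $L_1$. Let $\Theta'$ be the closure of the set of cell probability vectors. It is compact and convex. Its entropy $H'$ satisfies $H(r+3\zeta)\le H'(r)\le H(r)$.

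Providers can replace a value by its cell, which gives $R_n(\Theta)\le R_n(\Theta')+\zeta$. They can also replace a cell by a random point in it, which gives $R_n(\Theta')\le R_n(\Theta)+n\zeta$. Neither step adds interaction. For each $n$ we let $\zeta\to0$.

By \eqref{eq:HM}, the class $\Theta'$ satisfies \eqref{eq:growth} with $m=C\delta^{-\gamma}$ for all small $\delta$. Let $j$ be a large constant and let $\zeta\le\delta/3$. Then \eqref{eq:HM} and the monotonicity of the local entropy $M'$ give
\[
jM'(\delta)\ge H'(\delta)-H'(2^j\delta)\ge H(2\delta)-H(2^j\delta)\ge c\,\delta^{-\gamma}.
\]
Theorem~\ref{thm:lower} with $\delta=c\,\bar n^{-1/(2+2\gamma)}$ proves the lower bounds in (i) and (ii). Theorem~\ref{thm:upper} with $\delta=\bar n^{-1/(2+2\gamma\psi)}$ proves the upper bounds, since $2+2\gamma/(2-\gamma)=4/(2-\gamma)$.

\textbf{Classes with the best exponent.}\quad For $1<\gamma\le2$, take a H\"older ball of densities on $[0,1]$ with smoothness $1/\gamma$. Its $L_1$ entropy has the classical order $r^{-\gamma}$. A private histogram with $k$ equal bins has error $O(k^{-1/\gamma}+k/\sqrt{\bar n})$. The best $k$ gives $O(\bar n^{-1/(2+2\gamma)})$.

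\textbf{Classes with the worst exponent.}\quad Take $\mathcal W_\gamma$ from \eqref{eq:W}. By Khintchine's inequality, its $L_1$ metric is equivalent to the Euclidean metric on the coefficients.

For $s>0$, the diagonal operator from $l_1$ to $l_2$ with entries $j^{-s}$ has $k$-th entropy number of order $k^{-s-1/2}$ \cite{carl}. This gives $H(r)\asymp r^{-\gamma}$ for $\gamma<2$. For $\gamma=2$ we have $\E\sup_ja_j|g_j|<\infty$, so (G3) gives $H(r)\le Cr^{-2}$. The densities $1+a_jx_j$ with $a_j\ge3r$ give the reverse inequality.

Fix $N$ and put $a=a_N\le1/2$. Let $\theta_0$ be uniform, and let $\theta_j$ have density $1+ax_j$ for $1\le j\le N$. All of them lie in $\mathcal W_\gamma$. Under these hypotheses a provider can generate the coordinates beyond $N$ alone, so we may work on $\{-1,1\}^N$.

Take the vectors $s_i$ of \eqref{eq:scores} at $\theta_0$, and put $y_{ij}=a\,\E_{x\sim\theta_0}[s_i(x)x_j]$. The likelihood ratio of the transcript under $\theta_j$ against $\theta_0$ is $\prod_i(1+y_{ij})$. The function $1+s_i$ is nonnegative with $\theta_0$-average one, so $|y_{ij}|\le1/2$. By \eqref{eq:scores} and Bessel's inequality,
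\[
\E y_{ij}=0,\qquad \sum_{j\le N}\E y_{ij}^2\le4a^2\sinh^2(\epsilon/2)\le2a^2\epsilon^2 .
\]
We have $-\log(1+y)\le-y+y^2$ for $|y|\le1/2$. So for some $j$, the Kullback--Leibler divergence between the transcripts under $\theta_0$ and $\theta_j$ is at most $2\bar na^2/N$.

Choose the least $N$ with $2\bar na_N^2/N\le1/2$. By Pinsker's inequality, the two transcripts are within total variation distance $1/2$. Since $\|\theta_j-\theta_0\|_1=a$, the two-point bound gives $R_n\ge a_N/4$.

For $\gamma<2$ we have $N\asymp\bar n^{\gamma/2}$, and so $a_N\asymp\bar n^{-(2-\gamma)/4}$. For $\gamma=2$ we have $N\le\lceil\bar n\rceil$, and so $a_N\ge c(\log\bar n)^{-1/2}$. \qed

\end{document}
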